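\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{probn}{Problem}
\def\bP{{\mathbb P}}\def\bA{{\mathbb A}}\def\bF{{\mathbb F}}\def\bG{{\mathbb G}}
\def\fA{{\mathfrak A}}\def\fD{{\mathfrak D}}\def\fS{{\mathfrak S}}
\def\fg{{\mathfrak g}}\def\fsl{{\mathfrak{sl}}}\def\cO{{\mathcal O}}
\def\rH{{\mathrm H}}\def\Aut{\mathrm{Aut}}\def\Gr{\mathrm{Gr}}\def\fix{\mathrm{fix}}
\def\SL{\mathsf{SL}}\def\GL{\mathsf{GL}}\def\PGL{\mathsf{PGL}}
\def\PSL{\mathsf{PSL}}\def\SO{\mathsf{SO}}

\begin{document}

\title{Equivariant geometry of prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the linearization problem for finite group actions on smooth prime Fano threefolds of genus 7, 9, 10 and 12, with the exception of two groups. The answer includes birationally superrigid actions of the dihedral group of order 18 that become linearizable after multiplication by $\bP^1$.
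\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. An action of a finite group $G$ on a rational variety is {\em linearizable} if it is equivariantly birational to the action on $\bP(V)$, for a representation $V$. Linearizable actions on surfaces are classified \cite{PSY}. In dimension 3, there is a criterion for smooth intersections of two quadrics \cite{HT22}, and there are extensive results on singular cubics \cite{CTZ,CMTZ}. This paper treats the four rational families of Fano threefolds of Picard rank 1 and index 1.

\begin{probn}
Let $X$ be a smooth prime Fano threefold of genus $g\in\{7,9,10,12\}$. For which finite subgroups $G\subseteq\Aut(X)$ is the action linearizable?
\end{probn}

The arithmetic counterpart was solved by Kuznetsov and Prokhorov \cite{KP23}. A form of $X$ over a field of characteristic zero is rational if and only if it has a point ($g=7,12$), a twisted cubic ($g=9$), or both a point and a conic ($g=10$), defined over that field. For $g\ne9$, their constructions use a point in general position. A finite group may fix no point at all, and its fixed points may lie on several lines. Earlier equivariant results concern particular actions, such as the rigid actions of $\PSL_2(\bF_7)$ in genus 12 \cite{CS12} and of $\SL_2(\bF_8)$ in genus 7 \cite{Pr,CS14}; see also \cite{BBT}.

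We write $\fD_n$ for the dihedral group of order $2n$.

\begin{theo}\label{main}
Let $X$ be a smooth prime Fano threefold of genus $g\in\{7,9,10,12\}$, and let $G\subseteq\Aut(X)$ be finite. Assume that $(g,G)$ is neither $(7,\fD_8)$ nor $(12,\fS_4)$. Then the action is linearizable if and only if
\begin{itemize}
\item $g=7$: $G$ contains neither $C_2^3$ nor $\fD_9$;
\item $g=9$: $G$ preserves a curve with Hilbert polynomial $3t+1$;
\item $g=10$: $G$ preserves a conic, equivalently, $G$ acts faithfully on $\rH^3(X)$;
\item $g=12$: $G\not\simeq\PSL_2(\bF_7)$.
\end{itemize}
\end{theo}

No generality assumption is made on $X$. The group $\fD_9$ has no counterpart in the arithmetic criterion:

\begin{theo}\label{rigid}
Let $X$ have genus $7$ and let $G\simeq\fD_9$ be a subgroup of $\Aut(X)$. Then $X$ is $G$-birationally superrigid. However, the action on $X\times\bP^1$, trivial on the second factor, is linearizable. There is a two-dimensional family of such pairs $(X,G)$.
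\end{theo}

Thus the Cremona group of rank 3 contains a continuous family of pairwise nonconjugate subgroups $\fD_9$, all of which are linearizable in rank 4.

The proofs go as follows:
\begin{itemize}
\item $g=12$: every fixed point gives a linearization, see Section~\ref{s12}.
\item $g=9$: the constructions of \cite{KP23} are canonical and carry over, see Section~\ref{s9}.
\item $g=10$: we construct fibrations over the pencil that defines $X$ in the adjoint variety of $\mathsf G_2$, see Section~\ref{s10}.
\item $g=7$: we analyze group actions on the dual curve in Section~\ref{s7}, and prove Theorem~\ref{rigid} in Section~\ref{srig}.
\end{itemize}
The theorem covers all abelian groups, and all groups whose order is not divisible by 8. Two cases remain open: $\fD_8$ in genus 7, and $\fS_4$ in genus 12.

\section{Obstructions and constructions}

Let $X\subset\bP^{g+1}$ be as above, with hyperplane class $H$. We use the following standard facts \cite{IP,KPS}. The threefold $X$ is an intersection of quadrics, and its hyperplane sections are integral. It contains no planes, quadric surfaces or plane cubics, and finitely many lines pass through each point. By the deformation theory of free curves,
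\begin{equation}\label{free}
\parbox{.82\textwidth}{a general point of $X$ lies on no line, on no conic meeting a given curve, and on no rational cubic through a given point.}
\end{equation}
The model of $X$ in a Mukai variety is canonical \cite{BKM}, so automorphisms of $X$ extend to it. The group $\Aut(X)$ acts faithfully on the surface of conics $F_2(X)$ \cite{KPS}.

Since $\mathrm{Pic}(X)$ is generated by $K_X$, the Amitsur group is trivial, cf.\ \cite[Section 2]{CTZ}. Hence, whenever there is an equivariant rational map $X\dashrightarrow\bP^n$, the action on $\bP^n$ is linear. We also use the no-name lemma: an equivariant vector or affine bundle over a generically free $G$-variety is birational to a product, with trivial action on the fiber.

\subsection*{Twisting}
The following is the argument used in \cite{HT22} for intersections of two quadrics.

\begin{prop}\label{twist}
Suppose the action is linearizable. If $g=10$, then $G$ preserves a conic. If $g=9$, then $G$ preserves a curve with Hilbert polynomial $3t+1$.
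\end{prop}

\begin{proof}
Let $F$ be the Hilbert scheme of these curves. It is an abelian variety \cite{KPS,KP23}. Let $V$ be a faithful representation. The twist of $X$ over $k(V)^G$ is rational, so the twist of $F$ has a rational point, by \cite[Theorem 1.1]{KP23}. This point is an equivariant rational map $V\dashrightarrow F$, which must be constant.
\end{proof}

\subsection*{Fibrations and quadrics}

\begin{lemm}\label{tsen}
Suppose $X$ is $G$-birational to a fibration over $\bP^1$, with $G$ acting faithfully on the base. Suppose the geometric generic fiber is an irreducible quadric, or a del Pezzo surface of degree $\ge5$ with Du Val singularities. Then the action is linearizable.
\end{lemm}

\begin{proof}
Forms of these surfaces over the $C_1$-field $k(\bP^1)^G$ are rational. So $X$ is birational to $\bP(V)\times\bP^2$, with $\dim V=2$ and trivial action on $\bP^2$. By the no-name lemma, this is birational to $V\times\bA^1$.
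\end{proof}

Special cases of the next lemma appear in \cite[Section 6]{CTZ} and \cite{HT24}.

\begin{lemm}\label{quadric}
Every action of a cyclic or dihedral group on a smooth quadric threefold $Q$ is linearizable.
\end{lemm}

\begin{proof}
Write $Q\subset\bP(V)$ and $G\subset\SO(V)$. If $G$ fixes a point of $Q$, we project from it. This covers cyclic groups, and all $V$ in which a one-dimensional character is repeated. In the remaining cases, $G=\langle r,s\rangle\simeq\fD_n$, and $\det V=1$ gives the normal form
$$
x_1y_1+x_2y_2+z^2=0,\qquad r(x_i,y_i)=(\zeta_n^{a_i}x_i,\zeta_n^{-a_i}y_i),\qquad s(x_i)=y_i,
$$
with $z$ invariant. Put $u=x_1y_1/z^2$ and $t_i=x_i/z$. Then $k(Q)=k(u,t_1,t_2)$, the function $u$ is invariant, and
$$
t_1\,s(t_1)=u,\qquad t_2\,s(t_2)=-1-u.
$$
The generators $1/u$, $1/t_1$, $t_2/t_1$ satisfy the same relations, with weights $(-a_1,a_2-a_1)$. We can also exchange the $a_i$ and change their signs. By the Euclidean algorithm we reach $a_2=0$, and then the trivial character is repeated.
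\end{proof}

\subsection*{Quintic del Pezzo threefolds}
Let $U$ be a 5-dimensional representation of $G$. Let $T\subset\Lambda^2U^\vee$ be an invariant 3-dimensional subspace such that $\bP(T)$ has only finitely many decomposable forms. The kernels of forms in $T$ sweep out a subset $D_T\subset\bP(U)$ of dimension $\le2$. Each $v\notin D_T$ lies in a unique $T$-isotropic 2-dimensional subspace $L_v$. The closure of the set of all $L_v$ is a threefold $Y_T\subset\Gr(2,U)$.

\begin{lemm}\label{YT}
If $U$ has a one-dimensional subrepresentation, and no decomposable form in $\bP(T)$ is $G$-fixed, then $Y_T$ is $G$-birational to an invariant hyperplane in $\bP(U)$.
\end{lemm}

\begin{proof}
Let $\lambda\in U^\vee$ be semi-invariant, and put $U'=\ker\lambda$. If $L_v\not\subset U'$ for general $v\in U'$, then $v\mapsto L_v$ is a birational map $\bP(U')\dashrightarrow Y_T$.

Otherwise, $\lambda\in T(v,\cdot)$ for general $v\in U'$, so the kernels of the forms $\tau|_{U'}$, $\tau\in T$, fill $U'$. The restriction $T\to\Lambda^2U'^\vee$ is injective, since its kernel is invariant and consists of decomposable forms. So its image is a plane in the Pl\"ucker quadric, and the kernels are the lines through a $G$-fixed point $v_0\in\bP(U')$. Thus $v_0$ is annihilated by an invariant subspace $T_0\subseteq T$ of dimension $\ge2$.

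Choose a semi-invariant $\lambda'$ with $\lambda'(v_0)\ne0$. If it also fails, we obtain $v_0'\ne v_0$ and $T_0'$. Then $T_0\cap T_0'$ is nonzero, invariant, and consists of decomposable forms, a contradiction.
\end{proof}

\begin{coro}\label{V5}
The action of a finite group $G\not\simeq\fA_5$ on the smooth quintic del Pezzo threefold $V_5$ is linearizable.
\end{coro}

\begin{proof}
Here $G\subset\PGL_2$, $U=S^4k^2$, $T=S^2k^2$, and $T$ has no decomposable forms. Lemma~\ref{YT} applies unless $G=\fS_4$. In that case $U=U_2\oplus U_3$, and $U_2$ is isotropic since $T$ is irreducible. Projection to $U_3$ gives a map $V_5\dashrightarrow\bP(U_3^\vee)$. Its fibers are affine spaces, of dimension 1 because $V_5$ contains no planes or quadrics. We conclude by the no-name lemma.
\end{proof}

\subsection*{Sarkisov links}

\begin{prop}\label{links}
Blowing up $C\subset X$ gives a canonical Sarkisov link, equivariant for the stabilizer of $C$, in the following cases:
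\begin{enumerate}
\item $C$ is a line. For $g=7,9,10,12$, the link ends with a quintic del Pezzo fibration over $\bP^1$, with $\bP^3$, with $Q$, and with $V_5$, respectively.
\item $g=12$ and $C$ is a smooth conic. The link ends with the blowup of $Q$ in a smooth nondegenerate rational sextic.
\item $g=9$ and $C$ is a smooth twisted cubic without bisecants in $X$. The link ends with the blowup of $V_5$ in a smooth curve of genus $3$.
\item $g=7$ and $C$ is a smooth conic or a smooth twisted cubic. The link ends with $Q$ or with $\bP^3$, respectively.
\end{enumerate}
\end{prop}

\begin{proof}
For (1)--(3), see \cite[Sections 4.3, 4.4]{IP}, \cite{KP18} and \cite[Section 5]{KP23}. We need (4) for every $C$, and check it by Takeuchi's method \cite{Ta}.

First, $X\cap\langle C\rangle=C$. Otherwise this intersection is a reduced quartic curve in $\bP^3$, and a general curve section of $X$ through a plane section of it is smooth and has a $g^1_4$, contradicting \cite{Mu95}. So on the blowup $Y$, the class $-K=H-E$ is base point free.

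For $F=a(-K)-bE$, put $\delta=K^2F$ and $q=-KF^2$. With $d=\deg C$ and $n=-K^3$, we have
$$
\delta=na-(d+2)b,\qquad \delta^2-nq=mb^2,
$$
where $(d,n,m)=(2,6,28)$ or $(3,4,33)$.

A prime divisor contracted by $-K$ has $\delta=0$, hence $q\le-42$. But it meets a general K3 surface in $|-K|$ in a reduced union of at most 19 $(-2)$-curves, so $q\ge-38$. Therefore the anticanonical morphism is small, and after a flop there is a second extremal contraction.

A fibration requires a class with $q=0$ or $q=2$. These are impossible, since $m$ is not a square and $2n$ is not a square modulo $m$. A contraction to a point requires $q=-2$, $b>0$ and $\delta\in\{1,2,4\}$, which has no integral solution. So $F$ is contracted to a curve of genus $1+q/2$ on a smooth Fano threefold $X^+$ of index $b$. Then $-K_{X^+}^3=n+2\delta+q$, that is,
$$
(\delta+n)^2=mb^2-nK_{X^+}^3.
$$
Run through the Fano threefolds of Picard rank 1, requiring that $a$ be an integer and that $h^{1,2}(X^+)+1+q/2=7$. This leaves only $Q$ for $d=2$, and $\bP^3$ for $d=3$.
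\end{proof}

\section{Genus twelve}\label{s12}

\subsection*{Standard form}
The points $x\in X$ are the 3-dimensional subspaces $U_x$ of a 7-dimensional space $V$ that are isotropic for a net $A$ of skew forms. The Pfaffians of the net identify $V$ with the space of cubics apolar to a plane quartic $F$, which has no apolar conics. The plane is $F_2(X)$, up to duality. See \cite{Mu92,Sch,KPS}.

\begin{prop}\label{fix12}
For every $x\in X$, the map $y\mapsto U_x+U_y$ is a birational map $X\dashrightarrow\bP((V/U_x)^\vee)$. In particular, an action with a fixed point is linearizable.
\end{prop}

\begin{proof}
If $\dim U_y\cap U_z=2$, then $y$ and $z$ lie on a line in $X$. If this dimension is 1, they lie on a codimension 3 linear section of $\Gr(2,4)$ contained in $X$, hence on a conic. So $U_x\cap U_y=0$ for general $y$, by \eqref{free}.

Let $Z=\{z\in X: U_z\subset U_x\oplus U_y\}$. Let $\bG_m$ act on $U_x$ and $U_y$ with weights $1$ and $-1$. This preserves the restricted net, and hence $Z$. A fixed point $z\ne x,y$ meets both $U_x$ and $U_y$, one of them in dimension 2. Then $y$ lies on a line, or on a conic meeting a line through $x$. The closure of a nontrivial orbit from $x$ to $y$ is a twisted cubic. All of these are excluded by \eqref{free}, so $Z=\{x,y\}$.
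\end{proof}

\subsection*{Linearization}
Suppose that $G$ fixes a point of $F_2(X)$. Then $G\subset\GL_2$ and $G$ preserves a conic. There are three cases:
\begin{itemize}
\item The conic is a pair of lines. We apply Proposition~\ref{fix12} to its node.
\item The conic is a double line. We apply Proposition~\ref{links}(1) and Corollary~\ref{V5}.
\item The conic is smooth. Then $G$ acts faithfully on the sextic in Proposition~\ref{links}(2). A finite subgroup of both $\GL_2$ and $\PGL_2$ is cyclic or dihedral, so Lemma~\ref{quadric} applies.
\end{itemize}

Now suppose that $G\subset\PGL_3$ is irreducible. It lifts to $\GL_3$, since it preserves a quartic. So if $G$ is primitive, it is $\fA_5$ or $\PSL_2(\bF_7)$.

Otherwise, $G$ contains a cyclic permutation of the coordinates, and its diagonal subgroup $D$ is nontrivial. The cyclic orbits of the monomials $x^4$, $x^2y^2$, $x^3y$, $xy^3$, $x^2yz$ force $D$ to lie in $C_4^2$, $C_2^2$, $C_7$, $C_7$, $1$, respectively, and the two groups $C_7$ are different. The Fermat quartic has an apolar conic. Hence $G$ is $\fA_4$, $\fS_4$ or $C_7\rtimes C_3$.

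Three of these five groups have fixed points:
\begin{itemize}
\item For $\fA_5$, we have $V=W'\oplus W_4$, where $W'\simeq\Lambda^2W'$ is the 3-dimensional irreducible representation different from $A$. So $W'$ is isotropic.
\item For $\fA_4$, we have $V\simeq k\oplus A\oplus A$. The subrepresentations isomorphic to $A$ form a $\bP^1$, on which isotropy is one quadratic equation.
\item For $C_7\rtimes C_3$, the locus $X^{C_7}$ has Euler characteristic 4, so $C_3$ fixes a point of it.
\end{itemize}
The $\PSL_2(\bF_7)$-action is birationally superrigid \cite{CS12}. This proves Theorem~\ref{main} for $g=12$.

\section{Genus nine}\label{s9}

Necessity is Proposition~\ref{twist}. Conversely, let $C$ be an invariant curve with Hilbert polynomial $3t+1$. By \cite[Section 2]{KP23}, either $C$ is smooth, or it has a distinguished line as a component, or it consists of three noncoplanar lines through a point $x$. A smooth $C$ has at most one bisecant in $X$.

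If there is an invariant line, we use Proposition~\ref{links}(1). If $C$ is smooth without bisecants, we use Proposition~\ref{links}(3) and Corollary~\ref{V5}; note that $\fA_5$ does not act nontrivially on a curve of genus 3.

In the last case, view $X$ in $\mathrm{LGr}(3,6)$ and choose an invariant Lagrangian complement to $x$. Lagrangians transversal to $x$ are symmetric matrices $N=(n_{ij})$. The three lines are tangent vectors $v_i^2$ of rank one. The $v_i$ are independent, because $X$ contains no quadric cone. In this basis $G$ is monomial, and $X$ is given by
$$
n_{ij}n_{il}-n_{ii}n_{jl}=\ell_i(N),\qquad\{i,j,l\}=\{1,2,3\},
$$
with $\ell_i$ of degree $\le1$. For general $n_{12},n_{13},n_{23}$, this is a nondegenerate linear system for the $n_{ii}$. So the projection to the off-diagonal entries is a linearization.

\section{Genus ten}\label{s10}

\subsection*{Standard form}
We have $X=\Sigma\cap\bP(A^\perp)$, where $\Sigma\subset\bP(\fg_2)$ is the adjoint variety and $A\subset\fg_2$ is a 2-dimensional subspace preserved by $G\subset\mathsf G_2$. Let $f$ be the invariant sextic on $\fg_2$ given by the product of the long roots. Smoothness of $X$ implies that
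\begin{equation}\label{six}
f\text{ has six distinct zeros on }\bP(A),
\end{equation}
see \cite[Section 6.4]{Ku06}. An involution $\sigma\in\mathsf G_2$ has centralizer $\SO_4$, and gives
$$
\fg_2=\fsl(W)\oplus\fsl(U)\oplus(S^3U\otimes W),
$$
where $\dim U=\dim W=2$ and $\fsl(W)$ is a long root subalgebra. Fix a basis $w_\pm$ of $W$. An open subset of $\Sigma$ is parametrized by $(v,t)\in S^3U\times k$. Its components in the grading by the weights of $W$ are
\begin{equation}\label{chart}
\bigl(1,\ v,\ \mu(v)+th,\ tv+c(v),\ *\bigr),
\end{equation}
where $h\in\fsl(W)$ is the coroot. Up to nonzero constants, $\mu$ is the Hessian of the binary cubic $v$ and $c$ is the gradient of its discriminant.

\subsection*{Automorphisms}
Let $\gamma\in G$ have prime order and act on $A$ by a scalar $\lambda$. Then $\lambda^6=1$.

If $\lambda=1$, then $A$ lies in the centralizer of $\gamma$. This is $\fsl_3$, or lies in a conjugate of $\fsl(W)\oplus\fsl(U)$. On the latter, $f$ is divisible by the square of a quadric, contradicting \eqref{six}.

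If $\lambda$ has order 3, the $\lambda$-eigenspace is $k^3$ or $(S^3U\otimes w_+)\oplus kw_-^2$. There $f$ is zero or divisible by the square of the last coordinate, which is again impossible.

So either $\gamma$ is an involution acting by $-1$, or $\gamma$ is central in an $\SL_3$ with $A\subset\fsl_3$. In the second case $X^\gamma$ is an elliptic curve, a linear section of the flag threefold. By the Lefschetz formula, $\gamma$ acts trivially on $\rH^3(X)$.

The abelian surface $F_2(X)$ is a torsor under the intermediate Jacobian \cite{KPS,KP23}. So a nontrivial element acting trivially on $\rH^3(X)$ is a nontrivial translation of $F_2(X)$, and preserves no conic.

In view of Proposition~\ref{twist}, it remains to linearize the actions that are faithful on $\rH^3(X)$. By the above and \eqref{six}, there are three cases:
\begin{enumerate}
\item[(a)] $G$ is cyclic and faithful on $\bP(A)$;
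\item[(b)] $G\simeq\fS_3$ is faithful on $\bP(A)$;
\item[(c)] the kernel of the action on $\bP(A)$ is generated by an involution $\sigma$, acting on $A$ by $-1$.
\end{enumerate}

\subsection*{Del Pezzo fibration}
In case (a), $G$ fixes a point $x\in X$. We may assume that $G$ preserves the grading and that $x$ is the last coordinate point in \eqref{chart}. The equation given by $\varphi\in A$ is
$$
t\,(\alpha_\varphi(v)+\beta_\varphi)+e_\varphi(v)=0,
$$
where $\alpha_\varphi$ is linear, $\beta_\varphi$ is constant, and $e_\varphi-\alpha_\varphi\circ c$ is a combination of $1$ and the components of $v$ and $\mu(v)$. Smoothness at $x$ means that $\varphi\mapsto(\alpha_\varphi,\beta_\varphi)$ is injective. So $X$ is birational to the fibration over $\bP(A)$ with fibers
$$
\{v\in S^3U:\ \alpha_\varphi(v)+\beta_\varphi=e_\varphi(v)=0\}.
$$
The general fiber is irreducible, because hyperplane sections of $X$ are.

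View $\alpha_\varphi$ as a binary cubic. Common roots of all $\alpha_\varphi$ correspond to lines through $x$. If the general $\alpha_\varphi$ has a multiple root, this root is common to all of them, and gives an invariant line. Then we use Proposition~\ref{links}(1) and Lemma~\ref{quadric}.

Otherwise, let $a_1,a_2,a_3$ be the roots, and write $v=v_0+\sum v_ia_i^3$ on the affine hyperplane. The Hessian has degree $\le1$ in each $v_i$. So does $\alpha_\varphi(c(v))$, since its $v_i^2$-coefficient is a multiple of $\alpha_\varphi(a_i^3)=0$. On $\ker\alpha_\varphi$, this function is a nonzero multiple of $v_1v_2v_3$, as one checks for any one cubic with distinct roots.

Hence the generic fiber is birational to an irreducible hyperplane section of a form of $(\bP^1)^3$. This is a sextic del Pezzo surface with at most one node, and Lemma~\ref{tsen} applies.

\subsection*{Conic bundle}
In cases (b) and (c), let $\bar G$ be the image of $G$ in $\PGL(A)$.

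\begin{lemm}\label{so4}
We may assume that $G\subset\SO_4$ and $A\perp\fsl(W)$. Then $A\cap\fsl(U)=0$, the group $\bar G$ acts faithfully on $\bP(U)$, and its action on $\bP(W)$ is linear.
\end{lemm}

\begin{proof}
In case (c), the first assertion holds for the centralizer of $\sigma$.

In case (b), let $\rho,s\in G$ have orders 3 and 2. If $\rho$ were central in an $\SL_3$, then $f|_A$ would be a monomial. So we may take $\rho\in\SL(W)$, with eigenvectors $w_\pm$. Then $s\in\SO_4$. It exchanges $w_\pm$ and, being an involution, acts nontrivially on $\bP(U)$.

The twisted cubic $\{a^3\otimes w_+\}$ is not contained in $X$, since otherwise $A\subset\fsl(W)$. As $X^\rho$ is smooth, it meets $X$ in three distinct points. Choose one of them, $x$, with $s(a)\ne a$. Then $x$ and $s(x)$ pair nontrivially, and generate a $G$-invariant long root subalgebra. It is orthogonal to $A$, because $[x,s(x)]$ is $\rho$-invariant. We rename it $\fsl(W)$.

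A nonzero element of $\fsl(U)$ is tangent to $\Sigma$ along the conic $C=\Sigma\cap\bP(\fsl(W))\subset X$. Hence $A\cap\fsl(U)=0$. A noncentral element of $\SL(W)$ preserving $A$ would then make $A$ invariant under a maximal torus of $\SL(W)$, and $f|_A$ would be a monomial. So $\bar G$ is faithful on $\bP(U)$.

Finally, $\rH^2(\bar G,k^\times)$ is trivial in case (b). In case (c) it has order $\le2$, and is generated by the class of any faithful action on $\bP^1$. So $A$ and $U$ have the same class, and $A\subset S^3U\otimes W$ shows that the class of $W$ is trivial.
\end{proof}

Identify $\fsl(U)=S^2U$. For $v=pa^3+qb^3$, the covariants $\mu(v)$ and $c(v)$ are multiples of $pq\,ab$ and $pq(pa^3-qb^3)$. So by \eqref{chart}, the projection from $\fsl(W)$ identifies the open $\SO_4$-orbit in $\Sigma$ with the locus $r\ne0$ in the family of quadric threefolds
$$
Q_u=\bigl\{(r\,ab,\ a^3\otimes w_1+b^3\otimes w_2):\ r^2=\kappa\,(a\wedge b)(w_1\wedge w_2)\bigr\},
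$$
over the points $u=ab\in\bP(S^2U)$ with $a\wedge b\ne0$. Here $\kappa\ne0$ is a constant. The omitted component is a multiple of $w_1w_2/r$.

The map $X\dashrightarrow\bP(S^2U)$ is given by a net of irreducible hyperplane sections, so it is dominant. Its general fiber is birational to $C_u=Q_u\cap\bP(A^\perp)$. A line in $Q_u$ not contained in $\{r=0\}$ comes from a line, or from a conic meeting $C$. So the general $C_u$ is a smooth conic, by \eqref{free}.

Let $C_u'$ be the curve of pairs consisting of $\varphi\in\bP(A)$ and a ruling of $Q_u\cap\varphi^\perp$. A line $\Lambda\subset Q_u$ disjoint from $C_u$ gives an isomorphism $C_u\simeq C_u'$: a point goes to the ruling containing the line through it that meets $\Lambda$. By Lemma~\ref{so4} and the no-name lemma, we can choose a general equivariant rational map $w\colon\bP(S^2U)\dashrightarrow\bP(W)$. Take
$$
\Lambda=\{r=0,\ w_1,w_2\in k\,w(u)\}.
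$$
It follows that $X$ is $G$-birational to the double cover $Y$ of $\bP(S^2U)\times\bP(A)$ given by the discriminant
$$
z^2=B(u,\varphi)=\alpha(u)^2+\kappa'\,\frac{\varphi'(a^3)\wedge\varphi'(b^3)}{a\wedge b}.
$$
Here $\kappa'\ne0$ is a constant, and $\varphi=(\alpha,\varphi')$, with $\varphi'$ viewed as a map $S^3U\to W$. The form $B$ has bidegree $(2,2)$, so $Y\to\bP(A)$ is a quadric surface bundle. Such double covers are studied in \cite{CTT}.

In case (b), Lemma~\ref{tsen} applies if $B$ has rank $\ge2$ in $u$. If the rank is 1, then $B=q(\varphi)\ell(u)^2$, since $C'_u$ is irreducible. Then the lemma applies to the $\bP^2$-fibration over the conic $z^2=q(\varphi)$.

In case (c), $\alpha=0$ and $\sigma$ is the covering involution. For general $\varphi\in A$, the map $a\mapsto\varphi(a^3)$ has no base points, because $\Sigma\cap\varphi^\perp$ is smooth. The conic $B=0$ parametrizes pairs of points in the fibers of this triple cover, so it is smooth. By Tsen's theorem over $k(\bP(A))^{\bar G}$, the quadric bundle has a $G$-invariant section with $z=0$.

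Projecting from this section, we identify $Y$ birationally with a rank 2 equivariant vector bundle over $\bP(A)$, on which $\sigma$ has eigenvalues $1$ and $-1$. By the no-name lemma for $\bar G$, the two eigenbundles are generically isomorphic to $\cO$ and $\cO(-1)$. So $X$ is birational to $A\times\bA^1$. This proves Theorem~\ref{main} for $g=10$.

\section{Genus seven}\label{s7}

\subsection*{Standard form}
We have $X=\Sigma\cap\bP(A^\perp)$, where $\Sigma=\mathrm{OGr}_+(5,V)\subset\bP^{15}$, $\dim V=10$ and $\dim A=7$. The dual section $\Gamma=\Sigma^\vee\cap\bP(A)$ is a smooth canonical curve of genus 7 without a $g^1_4$, and every such curve occurs. Moreover, $\Aut(X)=\Aut(\Gamma)$, and there are equivariant isomorphisms
$$
V\simeq\ker\bigl(S^2\rH^0(K_\Gamma)\to\rH^0(2K_\Gamma)\bigr),\quad F_2(X)\simeq S^2\Gamma,\quad \rH^3(X)\simeq\rH^1(\Gamma).
$$
See \cite{Mu95,IM,Ku05}. We write $U_y\subset V$ for the isotropic subspace given by $y\in X$.

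\subsection*{Automorphisms}
Let $\fix(\gamma)$ be the number of fixed points of $\gamma$ on $\Gamma$. Stabilizers of points of $\Gamma$ are cyclic. If $\Gamma/G$ has genus $h$, then
\begin{equation}\label{RH}
12=|G|(2h-2)+\sum_{\gamma\ne1}\fix(\gamma).
\end{equation}

\begin{lemm}\label{elements}
Let $\gamma\in\Aut(X)$ have order $n$, where $n$ is prime or $n=4$. Then $n\le7$, and:
\begin{enumerate}
\item If $n=2$, then $\fix(\gamma)=4$, and $X^\gamma$ consists of a smooth rational quartic and four points.
\item If $n=4$, then $\fix(\gamma)=4$.
\item If $n=3$, there are two types. In type $\mathrm A$, $\gamma$ fixes two triples of points of $\Gamma$, with opposite rotation numbers, and $2+3+3$ points of $X$. In type $\mathrm B$, it fixes three points of $\Gamma$, with equal rotation numbers, and $X^\gamma$ consists of a twisted cubic and three points.
\item If $n=5$, then $\fix(\gamma)=3$ and the normalizer of $\langle\gamma\rangle$ is cyclic.
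\item If $n=7$, then $\fix(\gamma)=2$ and the normalizer is cyclic or dihedral.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\varepsilon$ run over the rotation numbers of $\gamma$. Its traces on $\rH^0(K_\Gamma)$ and $\rH^0(2K_\Gamma)$ are $1+\sum\varepsilon/(1-\varepsilon)$ and $\sum\varepsilon^2/(1-\varepsilon)$. These determine the trace on $V$.

(1) The quotient has genus $\ge3$, as there is no $g^1_4$, so $\fix(\gamma)$ is 0 or 4. In the first case the eigenspaces in $V$ have dimensions 7 and 3, so $\gamma$ would exchange $\Sigma$ and $\Sigma^\vee$. In the second case the dimensions are 6 and 4. Then $\Sigma^\gamma$ consists of two copies of $\bP^1\times\bP^3$, which are cut by 3 and 4 hyperplanes.

(2) By \eqref{RH}, the only alternative is $\fix(\gamma)=0$. Then $\Gamma/\gamma^2$ is an \'etale double cover of a curve of genus 2. So it is hyperelliptic, and $\Gamma$ has a $g^1_4$.

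(3) The two rotation numbers occur $(0,0)$, $(3,0)$, $(3,3)$ or $(6,0)$ times. The eigenspaces in $A$ then have dimensions $\{3,2,2\}$, $\{3,2,2\}$, $\{1,3,3\}$ or $\{1,2,4\}$. In every case the trace on $V$ is a cube root of unity, so the multiplicities on $V$ are $4,3,3$. Hence the fixed locus in each of $\Sigma$, $\Sigma^\vee$ consists of two skew lines in $\bP^3$ and two copies of $\bP^1\times\bP^2\subset\bP^5$.

An eigenspace in $A$ of dimension 3 gives a fixed point on $\Gamma$, and one of dimension 4 gives a fixed curve. This excludes $(0,0)$ and $(6,0)$. Fixed loci are deformation invariant, so we may compute them for general $A$ with the given multiplicities. To get $\fix(\gamma)=6$ or $3$, the eigenspace of $A$ in the $\bP^3$ must have dimension 1 or 2, respectively. This gives $X^\gamma$.

(4), (5) The bound on $n$ and the values of $\fix(\gamma)$ follow from \eqref{RH}, as a cyclic cover cannot have exactly one branch point. For $n=5$, exactly two of the three rotation numbers agree, so the normalizer fixes the third point. For $n=7$, the rotation numbers are opposite, so the centralizer is cyclic of index $\le2$ in the normalizer. It is a 7-group: an element of another prime order has between 3 and 6 fixed points, and $\gamma$ would fix them all. Any other element of the normalizer inverts it.
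\end{proof}

By (1), no involution fixes a divisor. So $C_2^3$ has no fixed point on $X$, and its action is not linearizable \cite{RY}. Similarly, $C_2^2$ fixes exactly two points of $X$, namely its fixed points on the quartic of any one of its involutions.

\begin{prop}\label{groups}
If $G$ does not contain $C_2^3$, then one of the following holds:
\begin{enumerate}
\item $G$ fixes a point of $X$, and is cyclic, $C_2^2$, $\fA_4$ or a $3$-group;
\item $G$ is dihedral and preserves a conic;
\item $G$ preserves a smooth twisted cubic;
\item $G\simeq\fD_8$, or $G$ contains $\fD_9$.
\end{enumerate}
\end{prop}

\begin{proof}
Cyclic groups have fixed points on $X$. An orbit of length 2 on $\Gamma$ gives an invariant conic. A normal subgroup of type B gives (3).

Two elements of order 4 with the same square fix the same points, so they generate the same subgroup. Thus $G$ contains none of $Q_8$, $C_2\times C_4$, $C_2^3$, and its 2-subgroups are cyclic or dihedral. By \eqref{RH}, a subgroup $C_3^2$ has one subgroup of type A and three of type B. There is no subgroup $C_3^3$, since it would have an orbit of length $\ge9$ in the fixed locus of an element.

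{\em Suppose that $G$ has a normal subgroup $N$ of type $\mathrm A$.} Its centralizer $G_0$ has index $\le2$ and preserves both triples. It has no elements of order 5 or 7.

An involution in $G_0$ fixes an odd number of points in each triple, and 1 or 4 of the six points. So it fixes one triple pointwise, and exactly one point of the other. The pointwise stabilizer of the first triple is cyclic and normal in $G_0$, so the involution is central. Then $G_0$ fixes that one point, and is cyclic. Its unique involution distinguishes the two triples, so $G=G_0$.

Otherwise, $G_0$ is a 3-group, with a cyclic subgroup of index $\le3$ containing $N$. If $G=G_0$, it fixes the two distinguished points of $X^N$. If $G\ne G_0$, there are three cases:
\begin{itemize}
\item $G_0=N$. Then $G\simeq\fS_3$ has an orbit of length 2 on $\Gamma$.
\item $G_0\simeq C_3^2$. Then one of the three subgroups of type B is normal in $G$.
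\item $G_0$ has one or three subgroups $C_9$, all containing $N$. An involution normalizes one of them and inverts it, so $G\supseteq\fD_9$.
\end{itemize}

{\em Suppose that $G$ has a central involution.} Then $G$ permutes its four fixed points on $\Gamma$, and has no elements of order 5 or 7. If an element of order 3 fixes all four points, it generates a normal subgroup of type A, and $G$ is cyclic by the above.

If an element of order 3 permutes them nontrivially, then either $G$ fixes a point and is cyclic, or the image of $G$ in $\fS_4$ contains $\fA_4$. In the latter case, the preimage of $C_2^2$ is a dihedral 2-group of order $\ge8$. It would have an automorphism permuting its three subgroups of index 2 cyclically, which is impossible.

So $G$ is cyclic or a dihedral 2-group. In the dihedral case, \eqref{RH} gives $12\ge-2|G|+2|G|+(|G|-4)$, so $|G|\le16$. The group $\fD_4$ has an orbit of length 2 on $\Gamma$, by Lemma~\ref{elements}(2).

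{\em In general}, let $N$ be a minimal normal subgroup of $G$. Since $|G|\le504$, a nonabelian $N$ is one of $\fA_5$, $\fA_6$, $\PSL_2(\bF_7)$, $\SL_2(\bF_8)$. Each of these contains $\fD_5$, $C_7\rtimes C_3$ or $C_2^3$, and so is excluded. The cases $N=C_5,C_7$ follow from Lemma~\ref{elements}, the cases $N=C_2,C_3$ were treated above, and $C_3^2$ is never minimal.

Finally, $N=C_2^2$ is its own centralizer, by the preceding step. So $G$ is $\fA_4$ or $\fS_4$. The group $\fA_4$ fixes both points of $X^N$. For $\fS_4$, \eqref{RH} gives $12\ge-48+84$, which is false.
\end{proof}

\subsection*{Linearization}

\begin{lemm}\label{line7}
If $G$ preserves a line, the action is linearizable.
\end{lemm}

\begin{proof}
The generic fiber of the fibration in Proposition~\ref{links}(1) has Picard rank 1. So the Galois group acts on it through a transitive subgroup of $\fS_5$. The kernel $N$ of the $G$-action on $\bP^1$ commutes with this subgroup. If $N=1$, we use Lemma~\ref{tsen}.

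Otherwise $N\simeq C_5$, and $G$ is cyclic by Lemma~\ref{elements}(4). The two $N$-fixed points of the fiber have different tangent representations, so each is an invariant section. Blow up one of them and contract the five conics through it. We obtain a plane on which $N$ acts with three distinct characters. So $X$ is birational to a sum of two equivariant line bundles over $\bP^1$. As $G$ is cyclic, they have semi-invariant rational sections, and $X$ is birational to $\bA^3$ with a diagonal action.
\end{proof}

\begin{prop}\label{fix7}
If $G$ fixes $x\in X$, and $U_x$ has a one-dimensional subrepresentation, then the action is linearizable.
\end{prop}

\begin{proof}
Put $U=U_x$, and choose an invariant isotropic complement. Near $x$, the variety $\Sigma$ is parametrized by $(1,\omega,\frac12\omega\wedge\omega)$, for $\omega\in\Lambda^2U^\vee$. Put $T=T_xX\subset\Lambda^2U^\vee$. Its decomposable forms correspond to the lines through $x$. By Lemmas~\ref{YT} and~\ref{line7}, it suffices to show that $X$ is birational to $Y_T$.

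The equations of $X$ have the form
$$
\langle a,\omega\rangle=\langle\lambda(a),\omega\wedge\omega\rangle,\qquad a\in T^\perp\subset\Lambda^2U,
$$
for a linear map $\lambda\colon T^\perp\to U^\vee$. For general $y\in X$, the space $U_x\cap U_y=\ker\omega$ is spanned by a vector $v$, proportional to $\omega\wedge\omega$. The locus $\{z\in X:v\in U_z\}$ is a linear section of a quadric, so it equals $\{x,y\}$ by \eqref{free}. Thus $y\mapsto v$ is generically injective. Its image has dimension 3, so $v\notin D_T$.

Let $a$ span $\Lambda^2L_v$. Then $\langle a,\omega\rangle=0$, so $\lambda(a)$ vanishes on $v$. If $\lambda(a)$ vanishes on $L_v$, the corresponding element of $A$ is a pure spinor, that is, a point of $\Gamma$. This confines $v$ to a surface. So for general $y$, the subspace $L_v$ determines $v$, and $y\mapsto L_v$ is birational.
\end{proof}

We now go through Proposition~\ref{groups}. Every 5-dimensional representation of a group in (1) or (2) has a one-dimensional summand. So Proposition~\ref{fix7} settles (1).

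In (2), a singular conic gives a fixed point or an invariant line. A smooth conic is handled by Proposition~\ref{links}(4) and Lemma~\ref{quadric}. In (3), we use Proposition~\ref{links}(4). Theorem~\ref{main} for $g=7$ now follows from Theorem~\ref{rigid}.

\section{Birational rigidity}\label{srig}

Let $g=7$ and $G\simeq\fD_9$. Let $\rho\in G$ have order 9, and put $N=\langle\rho^3\rangle$.

\subsection*{Standard form}
The subgroup $N$ is inverted in $G$, so it has type A. If $\rho$ fixed a point of $\Gamma$, it would fix all six points of $\Gamma^N$, contradicting \eqref{RH}. Hence $\chi(X^\rho)=2$.

The eigenspaces of $N$ in the half-spin representation are
$$
U_1\oplus U_2,\qquad U_2\otimes W,\qquad U_1\otimes W^\vee,
$$
with $\dim U_i=2$ and $\dim W=3$. The span of $X$ meets each of them in dimension 3, and $X$ meets $\bP(U_i)$ in one point $x_i=[e_i]$. Since $X$ is smooth at $x_1$ and $x_2$, these three subspaces can be written as
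\begin{gather*}
(\alpha e_1+sf_1,\ \beta e_2+sf_2),\\
e_2\otimes Pw+f_2\otimes w,\qquad e_1\otimes Q^t\xi+f_1\otimes\xi,
\end{gather*}
where $w\in W$, $\xi\in W^\vee$ and $P,Q\in\mathrm{End}(W)$. We choose $(f_1,f_2)$ to be $G$-semi-invariant. The spinor equations become
\begin{equation}\label{eqs}
\begin{gathered}
\alpha\beta=\xi(QPw),\quad \alpha s=\xi(Qw),\quad \beta s=\xi(Pw),\quad s^2=\xi(w),\\
\alpha\xi-sQ^t\xi=Pw\times w,\qquad \beta w-sPw=\xi\times Q^t\xi.
\end{gathered}
\end{equation}
The $N$-fixed points are $x_1,x_2$, the three eigenlines $p_i$ of $P$, and the three eigenlines $q_j$ of $Q^t$. The element $\rho$ fixes $x_1,x_2$, and permutes the $p_i$ and the $q_j$ cyclically. Involutions exchange $x_1$ with $x_2$, and the $p_i$ with the $q_j$. All other $G$-orbits have length 9 or 18.

The nine weights of $\rho$ on linear forms are distinct. So the irreducible $G$-invariant spaces of linear forms are $\langle s\rangle$, $\langle\alpha,\beta\rangle$, and three spaces $\langle\ell(w),\ell'(\xi)\rangle$. We write $Z_0$ and $Z_\ell$ for the base curves of these pencils. They have degree 12 and arithmetic genus 7. No $Z_\ell$ contains a point $p_i$, because the $p_i$ span $\bP(W)$.

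Let $S=\{s=0\}\cap X$. Its chart $\alpha=1$ is the affine cone over the integral plane cubic
$$
\Delta=\{\det(w,Pw,Qw)=0\}\subset\bP(W)=\bP(T_{x_1}X).
$$
The closure of a generator of this cone, or its image under an involution, will be called a {\em ray}. Rays are orbit closures for the $\bG_m$-action on $S$ with weights $0,1,2,3$ on $\alpha,w,\xi,\beta$. The rays from $x_1$ with directions $p_i$ are lines. The others are conics, or twisted cubics through $x_2$. The general ray is a twisted cubic.

\begin{lemm}\label{nofix}
The cubic $\Delta$ contains no $\rho$-fixed point. Consequently, $X$ contains no $\rho$-invariant line or conic.
\end{lemm}

\begin{proof}
An involution inverts $\rho$ and exchanges $\alpha/s$ with $\beta/s$, up to scalars. So conjugation by $\rho$ multiplies $P$ and $Q$ by inverse scalars. These are primitive cube roots of unity, and $P,Q$ are invertible, since $\rho$ permutes their eigenlines cyclically. If $w$ is an eigenvector of $\rho$, then $w,Pw,Qw$ have distinct weights, so they are independent.

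An invariant line or smooth conic passes through some $x_i$. There $S$ has multiplicity 3, so the curve lies in $S$. Its tangent direction then gives a fixed point of $\Delta$.
\end{proof}

\subsection*{Curves}

\begin{lemm}\label{curves}
Let $C\subset X$ be a $G$-irreducible curve of degree $d\le11$ and arithmetic genus $p$. Then one of the following holds:
\begin{enumerate}
\item $C\subset S$ meets a general ray in at least three points;
\item $C$ contains three rays from $x_1$ with noncollinear directions;
\item $C$ is at worst nodal, and $\kappa H-E$ is nef on the blowup of $C$, where $(d,p,\kappa)$ is one of
$$
(3,-2,1),\quad(6,-2,2),\quad(6,0,\tfrac43),\quad(9,1,3),\quad(9,-8,9).
$$
\end{enumerate}
\end{lemm}

\begin{proof}
We first list the possible curves.

{\em Curves in $S$.} If $C$ is not $\bG_m$-invariant, it dominates $\Delta$. The degree of this map is $\ge3$, since $N$ preserves each ray and acts nontrivially on it. So (1) holds and $d\ge9$. If $C$ consists of rays, then by Lemma~\ref{nofix} it consists of six lines or of three twisted cubics. The six lines satisfy (2).

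Otherwise $C\subset\{\alpha=\beta=s=0\}$, and it consists of lines $p_iq_j$. No $p_i$ is an eigenline of $Q$, since then all three would be, and $\Delta$ would be a triangle. By \eqref{eqs}, the scheme $X\cap\{\alpha=\beta=s=0\}$ is therefore a reduced union of three disjoint lines. This is the case $(3,-2,1)$.

{\em Curves not in $S$.} If $x_1\in C$, then $C\cdot S\le11$ forces $C$ to be smooth at $x_1$. Its tangent direction is $\rho$-fixed, so it is not in $\Delta$. Hence $d=6$ and $C\cap S=\{x_1,x_2\}$; we call this type (a). Otherwise $C$ meets $S$ transversally in one orbit, of length 6 or 9; we call these types (b) and (c).

This list has two consequences:
\begin{itemize}
\item[$(*)$] the only $G$-invariant curve of degree $<6$ is the triple of lines $p_iq_j$, and every $G$-irreducible curve of degree $\le6$ in $Z_\ell$ has type (a).
\end{itemize}
Three cubic rays with collinear directions would lie in some $Z_\ell$, with a residual cycle of degree 3. This contradicts $(*)$, so they satisfy (2).

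For types (a) and (b), note that an irreducible sextic in $X$ does not lie in a $\bP^3$, so it has arithmetic genus $\le2$.

{\em Type} (a). A cyclic cover cannot have exactly one branch point, so $C$ is irreducible. The genus of its normalization is divisible by 9, and its singular points form orbits of length $\ge9$. So $C$ is a smooth rational sextic. It spans at most a $\bP^6$, hence lies in some $Z_\ell$. By $(*)$, the residual curve $C'$ also has type (a).

We claim that $Z_\ell$ has embedding dimension $\le2$ everywhere. If $C'=C$, it is a Cohen--Macaulay double structure on a smooth curve, and the claim holds. If $C'\ne C$, then $C\cap C'$ has length 8, so it is supported at $x_1,x_2$. There $\ell(w)$, respectively $\ell'(\xi)$, is a local coordinate.

So the base scheme of the pencil $|H-E|$ contains no fiber of $E$, and is an integral curve $\Theta$. We have $H\cdot\Theta=6$ and $(H-E)\cdot\Theta=(H-E)^3=-2$. Hence $\frac43H-E$ is nef.

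{\em Type} (b). Each component is $N$-invariant. A component of degree $e$ has exactly $e$ fixed points, so $e\ge2$ and its genus is at least $e-2$. This excludes $e=3$ and $e=6$, so $C$ consists of three conics.

Their planes are $\langle p_i,q_j,o_i\rangle$, with $o_i\in\{w=\xi=0,\ s\ne0\}$. The span of the $o_i$ is $G$-invariant, so these points are independent or all equal. In both cases the union of the three planes is cut out by quadrics, and the conics are disjoint. This is the case $(6,-2,2)$.

{\em Type} (c). Here $\langle\rho\rangle$ acts freely on $C$, so $p\equiv1\pmod9$. The group $N$ cannot act freely on a connected cubic curve in $X$. So $C$ is either a union of nine disjoint lines, which is the case $(9,-8,9)$, or it is connected, and is irreducible or a union of nine lines.

Let $C$ be connected. If it spans $\bP^8$, Castelnuovo's bound gives $p=1$. Then $C$ is an elliptic normal curve or a cycle of nine lines, and is cut out by quadrics.

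Otherwise, $(*)$ shows that $C$ is linked in $Z_0$ to the triple of lines $C'$. Then
$$
I_C/I_{Z_0}\simeq\omega_{C'}\otimes\omega_{Z_0}^{-1}\simeq\cO_{C'}(-3).
$$
So again $p=1$, the curve $C$ is smooth or a cycle of lines, and $I_C(3)$ is globally generated. Both cases give $(9,1,3)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{rigid}}
We use the equivariant Noether--Fano inequality \cite{CS16} and the test class method \cite{Co}. Let $\mathcal M\subset|mH|$ be a $G$-invariant mobile linear system, and put $D=\frac1m\mathcal M$. We must show that $(X,D)$ is canonical. Let $\nu=\mathrm{mult}_{x_i}D$. Intersecting $D$ with a general ray gives
\begin{equation}\label{nu}
\nu\le\tfrac32.
\end{equation}

Suppose that $\mu=\mathrm{mult}_CD>1$ for a $G$-irreducible curve $C$. Then $d\le11$, and Lemma~\ref{curves} applies. In case (1), a general ray gives $3\ge3\mu$, which is false. In case (2), the tangent cone of $D$ at $x_1$ has multiplicity $\ge\mu$ at three noncollinear points. So $2\nu\ge3\mu$, contradicting \eqref{nu}. In case (3),
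$$
0\le(H-\mu E)^2(\kappa H-E)=12\kappa-2d\mu-\mu^2(\kappa d-d-2p+2).
$$
For each of the five triples, the right side vanishes at $\mu=1$ and is strictly decreasing in $\mu$. This is a contradiction.

So $(X,D)$ is canonical outside a finite set. Suppose that it is not canonical at the points of an orbit $O$. The cycle $D^2$, obtained from two general members of $\mathcal M$, has degree 12. It has multiplicity $>4$ at each point of $O$ \cite{Co}.

{\em Case $|O|=6$.} The points are independent, so they are cut out by quadrics. A general quadric through $O$ gives $24>6\cdot4$, which is false.

{\em Case $|O|\ge9$.} Take a $\rho$-orbit $O'\subseteq O$. A line through four points of $O'$ lies in $X$, and shares two points with one of its translates. So it is $N$-invariant and contains six points of $O'$. Then it is $\rho$-invariant, contradicting Lemma~\ref{nofix}. A plane through seven points of $O'$ shares five with its translate, so it is $\rho$-invariant. It then meets $X$ in a line or conic, again a contradiction.

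By \cite{EK}, a finite set with at most $3j+1$ points on every $j$-plane imposes independent conditions on cubics. This applies to $O'$ together with any further point. So some cubic through $O'$ contains no component of $D^2$. It gives $36>9\cdot4$, which is false.

{\em Case $O=\{x_1,x_2\}$.} By \cite{Co,Ka}, there is a weighted blowup of $x_1$, with weights $1\le a\le b$, whose valuation satisfies $v(D)>a+b$. By \eqref{nu}, $b>1$. The center $\Lambda\subset\bP(W)$ of $v$ on the ordinary blowup is a line if $a=1$, and a point if $a>1$. Let $\mu$ be the multiplicity of the strict transform of $D$ along $\Lambda$. Then
$$
a+b<v(D)\le\nu+(b-1)\mu.
$$

If $\Lambda=p_i$, its three translates are noncollinear, so $\mu\le2\nu/3\le1$. If $\Lambda$ is a line through $p_i$, its three translates are distinct, so $\mu\le\nu/3\le\frac12$. Both contradict the last inequality. So $\Lambda$ contains no $p_i$.

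By \eqref{eqs}, the span of $x_1$, $x_2$ and $\Lambda$ then meets $X$ only in $x_1$ and $x_2$. A general hyperplane section $T$ containing this span has $v(T)\ge2$, and
$$
12=D^2\cdot T\ge\frac{v(D)^2\,v(T)}{ab}+\mathrm{mult}_{x_2}D^2>8+4.
$$
This contradiction proves superrigidity.

Next, let $V$ be a faithful 2-dimensional representation of $G$. It gives a faithful action on $\bP(V)$. The twist of $X$ over $k(\bP(V))^G$ has a rational point \cite{GHS}, so it is rational \cite{KP23}. By the no-name lemma, there are equivariant birational equivalences
$$
X\times\bP^1\sim X\times\bP(V)\sim\bP^3\times\bP(V)\sim V\times\bA^2,
$$
with trivial action on $\bP^1$, $\bP^3$ and $\bA^2$.

Finally, $\fD_9\subset\SL_2(\bF_8)$ acts on the threefold dual to the Fricke--Macbeath curve \cite{Pr}. The cover $\Gamma\to\Gamma/G\simeq\bP^1$ has five branch points, and the absence of a $g^1_4$ is an open condition. So $(X,G)$ varies in a two-dimensional family. \qed

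\end{document}
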